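\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal Gaussian approximation of the giant component,\\ from the critical window to connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_n(c)$ be the size of the largest component of the Erd\H{o}s--R\'enyi graph process on $n$ vertices at time $c/n$, and let $\rho(c)$ be its limiting density. Functional central limit theorems for $L_n$ are known on compact windows of the super-critical and of the barely super-critical regime. We couple the whole trajectory $(L_n(c)-n\rho(c),\,c>1)$ with one Gaussian process so that, simultaneously for all $c>1$, the error is at most a constant times $\rho(c)^{-2}\big(\log(\e+n\rho(c)^3(1-\rho(c)))+\zeta\big)$, where $\zeta$ has an exponential tail uniformly in $n$. We then show that no coupling improves on this order, at any scale between the critical window and the connectivity threshold. As consequences we obtain the exact rate of Gaussian approximation in both regimes, a Darling--Erd\H{o}s theorem for the giant component, and an almost sure invariance principle for the largest block of the standard multiplicative coalescent.
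\end{abstract}

\section{Introduction and main results}

Start from $n$ isolated vertices, and join each pair after an exponential time of rate $1$, these times being independent. We write $\mathcal{G}^{(n)}(t)$ for the graph at time $t$. It is an Erd\H{o}s--R\'enyi graph with edge probability $1-\e^{-t}$. Our object of study is the number $L_n(c)$ of vertices in the largest component of $\mathcal{G}^{(n)}(c/n)$.

\subsection{The giant component at a fixed time}

For $c>1$, let $\rho(c)$ be the root in $(0,1)$ of $1-x=\e^{-cx}$. Erd\H{o}s and R\'enyi \cite{ER} showed that $L_n(c)/n\to\rho(c)$ in probability. Stepanov \cite{Stepanov} proved that $(L_n(c)-n\rho(c))/\sqrt n$ is asymptotically normal, with variance
\[
\sigma^2(c)=\frac{\rho(c)(1-\rho(c))}{(1-c(1-\rho(c)))^2}.
\]
An upper bound on the rate of this convergence, for fixed $c$, is due to Barraez, Boucheron and Fernandez de la Vega \cite{BBF}. Pittel and Wormald \cite{PW} extended asymptotic normality to the \emph{barely super-critical regime} $c=1+\epsilon_n$, where $\epsilon_n\to0$ and $n\epsilon_n^3\to\infty$, and Bollob\'as and Riordan \cite{BR} found a random walk proof of their result.

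\subsection{The giant component as a process}

Given a standard Brownian motion $B$, set
\begin{equation}\label{eq:X}
X(c)=\frac{\rho(c)}{1-c(1-\rho(c))}\,B\left(\frac{1-\rho(c)}{\rho(c)}\right),\qquad c>1.
\end{equation}
Since $x\mapsto xB((1-x)/x)$ is a Brownian bridge, this is the process that appears in \cite{EFL,CLL}.

\begin{thm}[\cite{EFL}, \cite{CLL}]
Let $1<c_0<c_1<\infty$ and $0<t_0<t_1<\infty$.
\begin{enumerate}
\item[(a)] On $[c_0,c_1]$, the process $(L_n-n\rho)/\sqrt n$ converges weakly to $X$.
\item[(b)] If $\epsilon_n\to0$ and $n\epsilon_n^3\to\infty$, then on $[t_0,t_1]$ the process $t\mapsto\sqrt{\epsilon_n/n}\,(L_n-n\rho)(1+t\epsilon_n)$ converges weakly to $t\mapsto B(2t)/t$.
\end{enumerate}
\end{thm}

Part (a) is due to Enriquez, Faraud and Lemaire \cite{EFL}. Corujo, Lemaire and Limic \cite{CLL} reproved it, and established (b), by means of the simultaneous breadth-first walks of Limic \cite{Limic}. Part (a) has been extended to rank-one graphs by Clancy \cite{Clancy}, and to finitely many types, jointly with other statistics, by Bhamidi, Budhiraja and Sakanaveeti \cite{BBS}. Ma and Sun \cite{MS} treat infinite type spaces at a fixed time. The functional results just listed come without a rate, and each of them sees a single scale of $c-1$.

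\subsection{Motivation and main results}

We ask whether one Brownian motion can describe the giant component during its entire life, and how accurately. The answer involves the quantity
\[
m_n(c)=n\rho(c)^3(1-\rho(c)).
\]
It is equivalent to $8n(c-1)^3$ as $c\downarrow1$ and to $n\e^{-c}$ as $c\to\infty$. Hence it is large exactly when $c$ lies above the critical window and below the connectivity window.

\begin{theorem}[Strong approximation]\label{thm:upper}
There is a universal constant $C$ with the following property. For every $n\ge1$, one can construct $\mathcal{G}^{(n)}$ and $B$ on the same probability space so that, for all $z\ge0$,
\[
\PP\left(\exists\,c>1:\ \big|L_n(c)-n\rho(c)-\sqrt n\,X(c)\big|>\frac{C\log(\e+m_n(c))+z}{\rho(c)^2}\right)\le C\e^{-z/C}.
\]
\end{theorem}

\begin{theorem}[Optimality at every scale]\label{thm:lower}
For every $\alpha\in(0,1/2]$ there is $m_0$ with the following property. Suppose that $m_n(c)\ge m_0$, and define $c'>c$ by $\rho(c')=\rho(c)+\alpha\rho(c)(1-\rho(c))$. Then, under any coupling of $\mathcal{G}^{(n)}$ and $B$,
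\[
\PP\left(\sup_{s\in[c,c']}\big|L_n(s)-n\rho(s)-\sqrt n\,X(s)\big|\ge\frac{\log m_n(c)}{100\,\rho(c)^2}\right)\ge1-\e^{-\sqrt{m_n(c)}}.
\]
\end{theorem}

\begin{remark}
The optimal error is thus of order $\log n$ around a fixed $c>1$. Around $c=1+\epsilon$ it is of order $\epsilon^{-2}\log(n\epsilon^3)$, which is also the order of the second largest component \cite{NP}. Around $c=\log n-s$, with $s$ large and $c\geq 2$, it is of order $s$.
\end{remark}

Our first application makes (a) and (b) quantitative. For two processes on an interval, let $d_{\mathrm W}$ be the infimum, over all couplings, of the expected uniform distance between them.

\begin{corollary}[Exact rates]\label{cor:rates}
As $n\to\infty$, the following estimates hold, with constants that depend only on the interval.
\begin{enumerate}
\item[(a)] On $[c_0,c_1]$, and also on $[c_0,\infty)$, we have $d_{\mathrm W}\big((L_n-n\rho)/\sqrt n,\,X\big)\asymp(\log n)/\sqrt n$.
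\item[(b)] If $\epsilon_n\to0$ and $n\epsilon_n^3\to\infty$, then for the processes indexed by $t\in[t_0,t_1]$,
\[
d_{\mathrm W}\Big(\sqrt{\epsilon_n/n}\,(L_n-n\rho)(1+t\epsilon_n),\ \sqrt{\epsilon_n}\,X(1+t\epsilon_n)\Big)\asymp\frac{\log(n\epsilon_n^3)}{\sqrt{n\epsilon_n^3}},
\]
and $d_{\mathrm W}\big(\sqrt{\epsilon_n}\,X(1+t\epsilon_n),\,B(2t)/t\big)=O(\epsilon_n)$.
\end{enumerate}
\end{corollary}

The next two applications involve an unbounded number of scales at once.

\begin{corollary}[The largest fluctuation]\label{cor:DE}
Let $\mathcal M_n$ be the supremum of $|L_n(c)-n\rho(c)|/(\sqrt n\,\sigma(c))$ over all $c>1$ with $m_n(c)\ge1$. For every real $z$,
\[
\PP\Big(\sqrt{2\log\log n}\;\mathcal M_n-2\log\log n-\tfrac12\log\log\log n\le z\Big)\xrightarrow[n\to\infty]{}\exp\Big(-\frac{4}{3\sqrt\pi}\,\e^{-z}\Big).
\]
\end{corollary}

\begin{corollary}[The multiplicative coalescent]\label{cor:MC}
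Let $\mathcal X_1(t)$ be the largest mass at time $t$ in the standard multiplicative coalescent of Aldous \cite{Aldous}. It can be coupled with a Brownian motion $B$ and a variable $\zeta$ with an exponential tail so that, almost surely,
\[
\Big|\mathcal X_1(t)-2t-\frac{B(2t)}{t}\Big|\le C\,\frac{\log(\e+t)+\zeta}{t^2}\qquad\text{for all }t>0.
\]
In particular, $\limsup_{t\to\infty}\pm\sqrt{t/\log\log t}\,(\mathcal X_1(t)-2t)=2$ almost surely, for either sign.
\end{corollary}

Following \cite{CLL}, we encode the graph by simultaneous breadth-first walks and linearize around the end of the longest excursion. Replacing Donsker's theorem in that argument by the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} is not enough. The walk is read at a random time, about $\sqrt n$ steps away from its typical value, and this leaves an error of order $n^{1/4}$, as in the Bahadur--Kiefer theory \cite{Kiefer}. It is known from renewal theory \cite{CHS,MR} that an inverse process has to be approximated by a different Brownian motion.

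We construct this second Brownian motion with the help of a time-homogeneous diffusion. Its hitting times have independent increments, so Sakhanenko's theorem \cite{Sakhanenko} couples them with the walk, read backwards from its last jump. The diffusion then tracks $L_n$, from connectivity down to the critical window. Finally, we compare the diffusion with a Gaussian process driven by the same noise, in the manner of Kurtz \cite{Kurtz}. Logarithmic errors that adapt to the location appear, for empirical processes, in \cite{MvZ}.

Section \ref{S:walk} recalls the encoding and Section \ref{S:tools} states the general estimates that we need. Theorem \ref{thm:upper} is proved in Section \ref{S:upper}. Section \ref{S:rest} contains the proofs of Theorem \ref{thm:lower} and of the corollaries.

\subsection{Conclusions and perspectives}

Theorems \ref{thm:upper} and \ref{thm:lower} determine the order of the error, but not the best constant. The lower bound concerns trajectories, and we do not claim that the logarithm is needed at a single value of $c$. It would be interesting to reach the same precision jointly for the size and the surplus of the giant component, whose joint study is proposed in \cite{CLL}.

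\section{The simultaneous breadth-first walks and their records}\label{S:walk}

Let $\xi_1,\dots,\xi_n$ be independent exponential variables of rate $1$, with order statistics $\xi_{(1)}<\dots<\xi_{(n)}$. The simultaneous breadth-first walks are
\[
Z^{n,c}(s)=\frac1n\sum_{i=1}^n\mathbf 1_{\{\xi_i\le cs\}}-s,\qquad s\ge0,\ c>0.
\]
We use the following result of Limic \cite[Proposition 5]{Limic}, in the normalization of \cite[Section 3.1]{CLL}. \emph{As processes in $c$, the ordered component sizes of $\mathcal G^{(n)}(c/n)$ and $n$ times the ordered lengths of the excursions of $Z^{n,c}$ above its past infimum have the same law.} Both processes are taken right-continuous.

A discrete formulation will be convenient. Put
\[
V_c(k)=\frac nc\,\xi_{(k)}-k\quad(1\le k\le n),\qquad V_c(n+1)=+\infty,
\]
and call $k$ a \emph{record} if $V_c(k)>V_c(j)$ for all $1\le j<k$. Just before its $k$th jump, $nZ^{n,c}$ equals $-1-V_c(k)$. So this jump opens an excursion exactly when $k$ is a record. Moreover, $n$ times the length of an excursion is its number of jumps. We may therefore assume that, for all $c$,
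\begin{equation}\label{eq:gap}
L_n(c)\text{ is the largest gap between consecutive records of }V_c.
\end{equation}

We shall use R\'enyi's representation of exponential order statistics in both directions. Let $U_k=1-\e^{-\xi_{(k)}}$. The map $t\mapsto-\log(1-\e^{-t})$ is decreasing and preserves the exponential law. Hence
\begin{equation}\label{eq:renyi}
\xi_{(k)}=\sum_{i=1}^k\frac{E_i'}{n-i+1}\qquad\text{and}\qquad-\log U_k=\sum_{i=k}^n\frac{E_i}{i},
\end{equation}
where each of $(E_i')$ and $(E_i)$ is a family of independent exponential variables of rate $1$. The fluctuations of the walk are measured by $A_k=n\log\big(k/(nU_k)\big)$. Comparing the harmonic sum with an integral gives
\begin{equation}\label{eq:Asum}
\Big|A_k-\sum_{i=k}^{n-1}\frac ni(E_i-1)\Big|\le E_n+\frac nk.
\end{equation}

\section{Scales and Gaussian estimates}\label{S:tools}

From now on, $C$ and the constants implicit in $O(\cdot)$ are universal unless stated otherwise, and $C$ may change from line to line. We assume $n\ge8$, and we parametrize time by $x=\rho(c)$, so that $c=-\log(1-x)/x\ge1+x/2$. For $x\in(0,1]$, define
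\[
w(x)=\frac{1-x}{x},\qquad m(x)=nx^3(1-x),\qquad h(x)=\sum_{j\ge0}\frac{x^j}{(j+1)(j+2)}.
\]
Expanding the logarithm shows that $1-c(1-x)=xh(x)$. Thus $X(c)=B(w(x))/h(x)$. The function $h$ increases from $1/2$ to $1$, and $h'(x)\le C(1-x)^{-1/2}$. Consequently
\begin{equation}\label{eq:h}
|h(u)-h(x)|\le C\min\left\{\frac{|u-x|}{\sqrt{1-x}},\ \sqrt{|u-x|}\right\}.
\end{equation}

A random variable $\zeta\ge1$ is called \emph{admissible} if $\PP(\zeta>z)\le C\e^{-z/C}$ for all $z\ge0$. Given $\zeta$, we set
\[
\Lambda(x)=\log(\e+m(x))+\zeta,\qquad r(x)=\frac{\sqrt{m(x)\Lambda(x)}+\Lambda(x)}{x^2}.
\]
Here $r(x)$ will bound the fluctuations, and $\Lambda(x)/x^2$ is the error that we aim for. Both increase with $\zeta$, and the maximum of a bounded number of admissible variables is admissible. We can therefore use the same $\zeta$ in several estimates. The three lemmas of this section are proved in Appendix \ref{S:app}.

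\begin{lemma}[Comparison of scales]\label{lem:scales}
Let $x,u\in(0,1]$.
\begin{enumerate}
\item[(i)] If $u\ge x$, then $\Lambda(u)/u\le3\Lambda(x)/x$ and $r(u)\le3r(x)$.
\item[(ii)] For each $\delta>0$ there is $C_\delta$ such that $r(u)\le C_\delta r(x)+\delta n|u-x|$ whenever $u\ge x/8$.
\item[(iii)] If $|u-x|\le x(1-x)/2$, then $\Lambda(u)/u^2\le C\Lambda(x)/x^2$.
\end{enumerate}
\end{lemma}

To obtain bounds that are uniform in $x$, we cut $[n^{-1/3},1]$ at the points $2^{-q}$, $q\ge1$, and $1-2^{-q}$, $1\le q\le\lceil\log_2n\rceil$. The resulting intervals, closed on the left, are called \emph{cells}, and $x_I$ denotes the left endpoint of the cell $I$. On a cell, $x$ and $\e+m(x)$ vary by bounded factors. Also $\sum_I(\e+m(x_I))^{-1}\le C$, by comparison with two geometric series. Therefore, for any random variables $(\zeta_I)$,
\begin{equation}\label{eq:cells}
\begin{gathered}
\text{if }\ \PP(\zeta_I>z)\le C_0(\e+m(x_I))^{C_0}\e^{-z/C_0}\ \text{ for all $I$ and $z\ge0$, with $C_0$ universal,}\\
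\text{then, for an admissible $\zeta$, }\ \zeta_I\le C\Lambda(x)\ \text{ for all $I$ and all $x\in I$.}
\end{gathered}
\end{equation}
Indeed, by a union bound we can take $\zeta=1+\max_I\big(\zeta_I-C_0(C_0+1)\log(\e+m(x_I))\big)^+$.

\begin{lemma}[Brownian estimates]\label{lem:BM}
For any standard Brownian motion $\beta$ there is an admissible $\zeta$ such that
\begin{enumerate}
\item[(i)] $|\beta(s)|\le Cr(x)$ for all $x\in(0,1]$ and $0\le s\le8nw(x)$;
\item[(ii)] $|\beta(s')-\beta(s)|\le x^2|s'-s|+C\Lambda(x)/x^2$ for all $x\in[n^{-1/3},1]$, $0\le s\le nw(x)$ and $s'\ge0$.
\end{enumerate}
\end{lemma}

The last lemma is a multiscale form of Sakhanenko's theorem. Write
\[
v_k=nw\Big(\frac kn\Big)-nw\Big(\frac{k+1}n\Big)=\frac{n^2}{k(k+1)}.
\]

\begin{lemma}[Coupling of backward sums]\label{lem:KMT}
Let $\eta_k$, $n^{2/3}\le k<n$, be independent centered variables such that
\begin{gather}
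\EE[\e^{\theta\eta_k}]\le\e^{C\theta^2v_k}\quad\text{for }|\theta|\le1/(Cv_k),\label{eq:H1}\\
\Var\eta_k\ge v_k/C\qquad\text{and}\qquad|v_k^{-1}\Var\eta_k-1|\le Cnk^{-3/2}.\label{eq:H2}
\end{gather}
Then they can be coupled with a standard Brownian motion $\beta$ so that, for an admissible $\zeta$,
\[
\Big|\sum_{i=k}^{n-1}\eta_i-\beta\big(nw(k/n)\big)\Big|\le C\,\frac{\Lambda(k/n)}{(k/n)^2}\qquad\text{for all }n^{2/3}\le k\le n.
\]
\end{lemma}

\section{The strong approximation}\label{S:upper}

\subsection{The concentration of the giant component size}

The variables $\eta_k=(n/k)(E_k-1)$ have variance $v_k(1+1/k)$, and $\EE[\e^{\theta(E_k-1)}]\le\e^{\theta^2}$ for $|\theta|\le1/2$. So Lemma \ref{lem:KMT} applies to them. Together with \eqref{eq:Asum} and Lemma \ref{lem:BM}, it provides a Brownian motion $\beta$ and an admissible $\zeta$ such that
\begin{equation}\label{eq:A}
\big|A_k-\beta(nw(k/n))\big|\le C\,\frac{\Lambda(k/n)}{(k/n)^2}\quad\text{and}\quad|A_k|\le Cr(k/n),\qquad n^{2/3}\le k\le n.
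\end{equation}

The beginning of the walk needs a separate estimate. We claim that, after increasing $\zeta$,
\begin{equation}\label{eq:start}
V_c(k)\le C\,\frac{\Lambda(x)}{x}-\frac{xk}{36}\qquad\text{for all }x=\rho(c)\ge n^{-1/3}\text{ and }1\le k\le nx/8.
\end{equation}
Let $x$ belong to the cell $I$ and put $u=\min(x_I,1/2)$, so that $x/2\le u\le x$. For $i\le nx/8$ we have
\[
\frac{n}{c(n-i+1)}\le\frac1{(1+u/2)(1-u/4)}\le1-\frac u9.
\]
By \eqref{eq:renyi}, it follows that
\[
V_c(k)+\frac{uk}{18}\le\Sigma_k:=\sum_{i=1}^k\Big(\Big(1-\frac u9\Big)(E_i'-1)-\frac u{18}\Big).
\]
The sequence $\exp(u\Sigma_k/18)$ is a supermartingale, so $\PP(u\max_k\Sigma_k>z)\le\e^{-z/18}$. Now \eqref{eq:start} follows from \eqref{eq:cells}.

The rest of this subsection is deterministic. It is valid for any $\zeta\ge1$ for which \eqref{eq:A} and \eqref{eq:start} hold and $\beta$ satisfies Lemma \ref{lem:BM}. Let $K\ge512$ be a large universal constant. The constants $C$ will not depend on $K$, except at the very end of the proof of Theorem \ref{thm:upper}. Set
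\[
x_*=(K\zeta/n)^{1/3}\ge8n^{-1/3}.
\]
For $x\ge x_*$ we have $\Lambda(x)\le nx^3(1+\log(\e+K))/K$, and therefore
\begin{equation}\label{eq:small}
1\le\Lambda(x)/x^2\le r(x)\le\delta_Knx\qquad(x_*\le x\le1),
\end{equation}
where $\delta_K\to0$ as $K\to\infty$. We say that $x$ is \emph{regular} if $m(x)\ge8K\Lambda(x)$. In that case
\begin{equation}\label{eq:regular}
x\ge2x_*,\qquad r(x)\le K^{-1/2}nx(1-x),\qquad r(x)^2\le4n(1-x)\Lambda(x)/x.
\end{equation}

\begin{proposition}[The end of the longest excursion]\label{prop:T}
Let $K$ be large enough and let $x=\rho(c)\ge x_*$. There is an integer $T\le n$ such that
\[
|L_n(c)-T|\le C\Lambda(x)/x^2\qquad\text{and}\qquad|T-nx|\le Cr(x).
\]
If $x$ is regular, then moreover $|T/n-x|\le x(1-x)/2$ and
\begin{equation}\label{eq:linear}
|A_T-h(x)(T-nx)|\le C\Lambda(x)/x^2.
\end{equation}
\end{proposition}

\begin{proof}
We abbreviate $V=V_c$, $\Lambda=\Lambda(x)$ and $r=r(x)$.

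\emph{Step 1: a long gap.} Let $S$ be the last record not exceeding $nx/8$, let $T+1$ be the next record, and put $v=V(S)$. Since $v\ge V(1)>-1$, the bound \eqref{eq:start} yields
\begin{equation}\label{eq:S}
S\le C\Lambda/x^2,\qquad|v|\le C\Lambda/x.
\end{equation}
Consider $\Psi(u)=\log\big(u/(1-\e^{-cu})\big)$ on $(0,1]$. We have
\[
\Psi'(u)=\frac1u-\frac{c}{\e^{cu}-1},\qquad\Psi''(u)=-\frac1{u^2}+\frac{c^2}{4\sinh^2(cu/2)}\le0.
\]
Hence $\Psi(x)=0$, $\Psi'(x)=h(x)$, and $\Psi'\ge\Psi'(1)\ge1-1/(\e-1)>2/5$. Furthermore $|\Psi''(u)|\le\min(c^2/12,u^{-2})$. As $c\le2$ when $x\le3/4$, this gives $|\Psi''|\le C$ on $[x/2,1]$.

Let $nx/8\le k\le n$. The inequality $V(k)>v$ means that $U_k>1-\e^{-c(k+v)/n}$. Therefore
\begin{equation}\label{eq:cross}
V(k)>v\iff A_k<n\Psi(k/n)+\vartheta_k,\qquad\text{where }\vartheta_k=n\log\frac{1-\e^{-ck/n}}{1-\e^{-c(k+v)/n}}.
\end{equation}
The derivative of $t\mapsto n\log(1-\e^{-ct/n})$ lies in $(0,n/t]$, so $|\vartheta_k|\le n|v|/(k-1)\le C\Lambda/x^2$. By \eqref{eq:A} and Lemma \ref{lem:scales}(ii),
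\[
|A_k|\le Cr+|k-nx|/5.
\]
On the other hand, $n\Psi(k/n)$ has the sign of $k-nx$ and modulus at least $2|k-nx|/5$. So in this range of $k$, we have $V(k)\le v$ if $k\le nx-Cr$, and $V(k)>v$ if $k\ge nx+Cr$. Since $T+1$ is the first index above $nx/8$ at which $V$ exceeds $v$, and $T\le n$, we obtain $|T-nx|\le Cr$. By \eqref{eq:small} and \eqref{eq:S}, the gap $T+1-S$ is at least $15nx/16$ for large $K$.

\emph{Step 2: this gap is the largest.} The earlier gaps are smaller than $S\le nx/8$. If $x>3/4$, then $T+1-S>n/2$ and there is nothing more to check. Assume $x\le3/4$, so that $c\le2$. It suffices to show that $V(k')>V(k)$ whenever $k\ge15nx/16$ and $k'=k+\lceil nx/2\rceil\le n$, for then all later gaps are at most $\lceil nx/2\rceil$.

Let $j\in\{k,k'\}$. We have $r(j/n)\le Cr$, by Lemma \ref{lem:scales}(i) if $j\ge nx$, and because $m(j/n)\le4m(x)$ otherwise. So $|A_j|\le C\delta_Knx$, and
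\[
|nU_j-j|=j\,|\e^{-A_j/n}-1|\le C\delta_Kxj.
\]
For large $K$ this implies $U_k\ge7x/8$, $U_{k'}\ge k'/(2n)$ and $U_{k'}-U_k\ge x/4$. Now write $V(j)=nF(U_j)+(nU_j-j)$ with $F(u)=-c^{-1}\log(1-u)-u$. For $7x/8\le u<1$,
\[
F'(u)=\frac{xh(x)+c(u-x)}{c(1-u)}\ge\frac u8.
\]
Consequently
\[
V(k')-V(k)\ge\frac n{16}(U_{k'}^2-U_k^2)-C\delta_Kxk'\ge\Big(\frac1{128}-C\delta_K\Big)xk'>0.
\]
By \eqref{eq:gap}, $L_n(c)=T+1-S$. Together with \eqref{eq:S}, this proves the first assertion.

\emph{Step 3: linearization.} Let $x$ be regular. By \eqref{eq:regular}, both $T/n$ and $(T+1)/n$ are within $x(1-x)/2$ of $x$. In particular $T+1\le n$, and \eqref{eq:cross} gives
\[
A_T\ge n\Psi(T/n)-C\Lambda/x^2,\qquad A_{T+1}\le n\Psi((T+1)/n)+C\Lambda/x^2.
\]
By Taylor's formula, both values of $n\Psi$ equal $h(x)(T-nx)+O(1+r^2/n)$, and $r^2/n\le4\Lambda/x$. Finally, $|A_T-A_{T+1}|\le C\Lambda/x^2$ by \eqref{eq:A}, Lemma \ref{lem:BM}(ii) at the point $T/n$, and Lemma \ref{lem:scales}(iii). This proves \eqref{eq:linear}.
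\end{proof}

\subsection{The fluctuations of the giant component size}

In \eqref{eq:linear} the sequence $A$ is read at the random index $T$. We now introduce a diffusion whose position satisfies almost the same implicit equation. Set
\[
y(x)=n\int_x^1h(u)\,\dd u,\qquad n^{-1/3}\le x\le1.
\]
Let $\psi:\mathbb R\to[n^{-1/3},1]$ be the inverse of $y$, extended continuously by constants. It is non-increasing and $(2/n)$-Lipschitz. The function
\[
a(t)=\frac1{\psi(t)^2\,h(\psi(t))}
\]
is continuous, non-decreasing, bounded and at least $1$. So the equation
\[
\dd Y_t=\dd t+\sqrt{a(Y_t)}\,\dd W_t,\qquad Y_0=0,
\]
where $W$ is a Brownian motion, has a weak solution, which is unique in law and strong Markov. Put
\[
M_t=Y_t-t,\qquad\Gamma_t=\int_0^t\sqrt{a(s)}\,\dd W_s,\qquad\tau_k=\inf\{t\ge0:Y_t=y(k/n)\}\quad(n^{2/3}\le k\le n).
\]
Since $Y_t/t\to1$, the times $0=\tau_n<\tau_{n-1}<\cdots$ are finite. The bracket of $\Gamma$ is deterministic and tends to infinity. We can thus define a standard Brownian motion $B$ by $\Gamma_t=-\sqrt n\,B(\langle\Gamma\rangle_t/n)$. \emph{This is the Brownian motion of Theorem \ref{thm:upper}.} As $\langle\Gamma\rangle_{y(x)}=n\int_x^1u^{-2}\dd u=nw(x)$, we have
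\begin{equation}\label{eq:B}
\Gamma_{y(x)}=-\sqrt n\,B(w(x)),\qquad n^{-1/3}\le x\le1.
\end{equation}

\begin{lemma}[Hitting times]\label{lem:hit}
The variables $\eta_k=\tau_k-\tau_{k+1}-\big(y(k/n)-y((k+1)/n)\big)$ satisfy the hypotheses of Lemma \ref{lem:KMT}.
\end{lemma}

\begin{lemma}[Gaussian approximation of the diffusion]\label{lem:diff}
There is an admissible $\zeta_0$ such that, for any $\zeta\ge\zeta_0$ and $K$ large enough,
\[
|M_{y(x)}-\Gamma_{y(x)}|\le C\Lambda(x)/x^2\qquad\text{for all }x_*\le x\le1.
\]
\end{lemma}

We first deduce the theorem from these two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemmas \ref{lem:KMT} and \ref{lem:hit}, the sequence $\tau_k-y(k/n)$ can be coupled with a Brownian motion in the same way as $A_k$ is in \eqref{eq:A}. We glue the two couplings along this Brownian motion $\beta$: given $\beta$, we sample $(\xi_i)$ and $(Y,W)$ from their conditional laws, and then we sample $\mathcal G^{(n)}$ given its component sizes. On the resulting space,
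\begin{equation}\label{eq:glue}
|\tau_k-y(k/n)-A_k|\le C\,\frac{\Lambda(k/n)}{(k/n)^2},\qquad n^{2/3}\le k\le n.
\end{equation}
Fix one admissible $\zeta\ge\zeta_0$ for which \eqref{eq:A}, \eqref{eq:start} and \eqref{eq:glue} hold, and for which Lemma \ref{lem:BM} holds both for $\beta$ and for $\sqrt n\,B(\cdot/n)$. It is enough to prove that, for all $x=\rho(c)\in(0,1)$,
\begin{equation}\label{eq:goal}
\big|L_n(c)-nx-\sqrt n\,B(w(x))/h(x)\big|\le C\Lambda(x)/x^2.
\end{equation}

Suppose first that $x$ is regular, and take $T$ from Proposition \ref{prop:T}. We write $\approx$ for equality up to $O(\Lambda(x)/x^2)$, and use Lemma \ref{lem:scales}(iii) without further mention. By \eqref{eq:h} and \eqref{eq:regular},
\[
|y(x)-y(T/n)-h(x)(T-nx)|\le\frac{Cr(x)^2}{n\sqrt{1-x}}\le C\,\frac{\Lambda(x)}{x}.
\]
Combining this with \eqref{eq:glue} and \eqref{eq:linear}, we find
\[
\tau_T\approx y(T/n)+A_T\approx y(T/n)+h(x)(T-nx)\approx y(x).
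\]
Since $\Lambda(x)/x^2\le nx(1-x)/(8K)$, for large $K$ we can write $\tau_T=y(x')$ with
\[
|x'-x|\le\frac{C\Lambda(x)}{nx^2}\le\frac{x(1-x)}2.
\]
In particular $x'\ge x/2\ge x_*$. By the definition of $\tau_T$, we have $M_{y(x')}=y(T/n)-\tau_T$. Lemma \ref{lem:diff} and \eqref{eq:B} now give
\[
h(x)(T-nx)\approx\tau_T-y(T/n)=-M_{y(x')}\approx\sqrt n\,B(w(x'))\approx\sqrt n\,B(w(x)).
\]
The last step uses Lemma \ref{lem:BM}(ii) and the bound $x^2|nw(x')-nw(x)|\le2n|x'-x|$. As $L_n(c)\approx T$ and $h\ge1/2$, we obtain \eqref{eq:goal}.

We now fix $K$, and allow $C$ to depend on it. If $x$ is not regular, then $r(x)\le C\Lambda(x)/x^2$, and the Gaussian term in \eqref{eq:goal} is $O(\Lambda(x)/x^2)$ by Lemma \ref{lem:BM}(i). If $x\ge x_*$, so is $L_n(c)-nx$, by Proposition \ref{prop:T}. If $x<x_*$, then $L_n(c)\le2nx_*$. This is obvious when $x_*\ge1$, and otherwise it follows from the monotonicity of $L_n$ and Proposition \ref{prop:T} at $x_*$. Hence
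\[
|L_n(c)-nx|\le2nx_*=2K\zeta/x_*^2\le2K\Lambda(x)/x^2,
\]
and \eqref{eq:goal} holds in all cases.

Finally, for $n<8$ any coupling will do, since $|L_n(c)-nx|\le8$, $w(x)\le1/x$, and $\sup_s(|B(s)|-s)$ has an exponential tail.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:hit} and \ref{lem:diff}}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
Independence follows from the strong Markov property. Fix $k$, and put
\[
u=k/n,\qquad b=y(u),\qquad d=b-y(u+1/n)\in[1/2,1],\qquad\bar a=a(b)\in[u^{-2},2u^{-2}].
\]
In this proof we start $Y$ from $b-d$ and stop it at the hitting time $\tau$ of $b$. Then $\eta_k$ has the law of $\tau-d=-\int_0^\tau\sqrt{a(Y_t)}\,\dd W_t$, and $a(Y_t)\le\bar a$ for $t\le\tau$.

Let $|\theta|\le1/(2\bar a)$ and $\gamma=\theta+2\theta^2\bar a$. Then $|\gamma|\le2|\theta|$, so $\theta-\gamma+\gamma^2\bar a/2\le0$. By It\^o's formula, $\exp(\theta t-\gamma(Y_t-Y_0))$ is a supermartingale up to time $\tau$. Fatou's lemma yields $\EE[\e^{\theta(\tau-d)}]\le\e^{2\theta^2\bar ad}$, which gives \eqref{eq:H1}. In particular $\EE[\tau]<\infty$, so the stochastic integral is bounded in $L^2$, and
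\[
\EE[\tau]=d,\qquad\Var\eta_k=\EE\int_0^\tau a(Y_t)\,\dd t\le\bar ad.
\]
It\^o's formula for $(b-Y_t)^2/2$, with localization, gives
\begin{equation}\label{eq:occ}
\EE\int_0^\tau(b-Y_t)\,\dd t\le\frac{d^2+\bar ad}2\le\bar ad.
\end{equation}
So the expected time spent in $[b-2\bar a,b]$ is at least $d/2$. Since $nu^3\ge1$, we have $2\bar a\le4nu$. On that interval, therefore, $\psi\le9u$ and $a\ge1/(81u^2)$. This proves $\Var\eta_k\ge v_k/C$.

Next, $m(u)\ge1/8$ because $n^{-1/3}\le u\le1-1/n$. By \eqref{eq:h}, for every $t\le b$,
\[
0\le\bar a-a(t)\le\frac{C(b-t)}{nu^3\sqrt{1-u}}\le\frac{C(b-t)}{\sqrt{nu^3}}=Cnk^{-3/2}(b-t).
\]
With \eqref{eq:occ}, this gives $\Var\eta_k=\bar ad\,(1+O(nk^{-3/2}))$. By \eqref{eq:h} again, $\bar ad/v_k=(1+1/k)\,d/h(u)=1+O(n^{-1/2})$. Since $n^{-1/2}\le nk^{-3/2}\le1$, we obtain \eqref{eq:H2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
By the Dambis--Dubins--Schwarz theorem, on an extension of the space we can write $M=\beta_1(\langle M\rangle)$ and $M-\Gamma=\beta_2(\langle M-\Gamma\rangle)$, with Brownian motions $\beta_1$ and $\beta_2$. Choose $\zeta_0$ so that Lemma \ref{lem:BM} holds for both.

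Let $x\ge x_*$, and suppose that $|M_{y(u)}|\le nu/4$ for all $u\in[x,1]$. For such $u$ we have $|\psi(Y_{y(u)})-u|\le u/2$, and thus $a(Y_{y(u)})\le8/u^2$. It follows that $\langle M\rangle_{y(x)}\le8nw(x)$. By Lemma \ref{lem:BM}(i) and \eqref{eq:small},
\begin{equation}\label{eq:M}
|M_{y(x)}|\le Cr(x)<nx/4.
\end{equation}
Since $M$ is continuous and $M_{y(1)}=0$, we conclude that \eqref{eq:M} holds for all $x\in[x_*,1]$.

Now let $u\in[x_*,1)$ and $D=|\psi(Y_{y(u)})-u|$. By \eqref{eq:M}, $D\le\min(Cr(u)/n,u/2)$. By \eqref{eq:h},
\[
\Big(\sqrt{a(Y_{y(u)})}-\sqrt{a(y(u))}\Big)^2\le\frac C{u^4}\min\Big\{\frac{D^2}{1-u},\,D\Big\}\le\frac{C\Lambda(u)}{nu^5}.
\]
To check the last inequality we distinguish two cases. If $\Lambda(u)\le m(u)$, then $r(u)^2\le4n(1-u)\Lambda(u)/u$ and we use the first term of the minimum. Otherwise \eqref{eq:small} forces $u\ge1/2$, so $r(u)\le8\Lambda(u)$ and we use the second term. Integrating, and using Lemma \ref{lem:scales}(i), we get
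\[
\langle M-\Gamma\rangle_{y(x)}\le C\int_x^1\frac{\Lambda(u)}{u^5}\,\dd u\le C\,\frac{\Lambda(x)}{x^4}.
\]
It remains to apply Lemma \ref{lem:BM}(ii) to $\beta_2$, with $s=0$.
\end{proof}

\section{Optimality and applications}\label{S:rest}

\subsection{The lower bound}

The process $L_n$ never decreases, whereas its Gaussian approximation does so by logarithmic amounts.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $x=\rho(c)$, $m=m(x)$ and $d=(\log m)/(100nx^2)$. The points $u_i=x+id$, $0\le i\le N:=\lfloor100\alpha m/\log m\rfloor$, lie in $[\rho(c),\rho(c')]$. The variables
\[
D_i=\sqrt n\,\big(B(w(u_{i+1}))-B(w(u_i))\big),\qquad0\le i<N,
\]
are independent centered Gaussians with variance at least $nd/(4x^2)$. Hence, for large $m$,
\[
\PP(D_i\le-4nd)\ge\PP\big(B(1)\ge\tfrac45\sqrt{\log m}\big)\ge m^{-1/3}.
\]
So $D_i\le-4nd$ for some $i$, except with probability at most $\exp(-Nm^{-1/3})$.

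By \eqref{eq:h}, $|1/h(u_{i+1})-1/h(u_i)|\le C_0d/\sqrt{1-x}$ for a universal $C_0$. Moreover $\sup_{s\le w(x)}|B(s)|\le\sqrt{n(1-x)}/C_0$, except with probability at most $4\exp(-nx/(2C_0^2))$, and $nx\ge m$. For $m\ge m_0(\alpha)$, the two exceptional probabilities add up to at most $\e^{-\sqrt m}$.

Outside the exceptional events, the process $Q(u)=nu+\sqrt n\,B(w(u))/h(u)$ satisfies, for some $i$,
\[
Q(u_{i+1})-Q(u_i)=nd+\frac{D_i}{h(u_{i+1})}+\sqrt n\,B(w(u_i))\Big(\frac1{h(u_{i+1})}-\frac1{h(u_i)}\Big)\le-2nd.
\]
The non-decreasing function $L_n\circ\rho^{-1}$ must then differ from $Q$ by at least $nd$ at $u_i$ or at $u_{i+1}$.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:rates}, \ref{cor:DE} and \ref{cor:MC}}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Here constants may depend on the interval. In (a) we have $\rho\asymp1$, $m_n\le n$ and $m_n(c_0)\asymp n$. In (b) we have $\rho\asymp\epsilon_n$ and $m_n\asymp n\epsilon_n^3$. The upper bounds follow from Theorem \ref{thm:upper}. The lower bounds follow from Theorem \ref{thm:lower}, applied at the left endpoint with $\alpha$ small.

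For the last assertion, note that $\sqrt{\epsilon_n}\,X(1+t\epsilon_n)$ has the law of $B(f_n(t))/h(\rho(1+t\epsilon_n))$, where $f_n(t)=\epsilon_nw(\rho(1+t\epsilon_n))$. Likewise, $B(2t)/t$ has the law of $2B(f(t))$, where $f(t)=1/(2t)$. Inverting the power series $c=1+x/2+x^2/3+\cdots$ shows that $f_n-f$, $f_n'-f'$ and $h(\rho(1+t\epsilon_n))-1/2$ are all $O(\epsilon_n)$ on $[t_0,t_1]$. Realize $B(f_n(t))$ as
\[
\sqrt{f_n(t_1)}\,N+\int_t^{t_1}\sqrt{-f_n'(s)}\,\dd W_s,
\]
with $N$ standard normal and independent of $W$, and realize $B(f(t))$ with the same $N$ and $W$. Doob's inequality gives the bound $O(\epsilon_n)$. This part uses only that $\epsilon_n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DE}]
We have $\sigma(c)=\sqrt{w(x)}/h(x)$ and $x^2\sqrt{nw(x)}=\sqrt{m(x)}$. So \eqref{eq:goal} gives
\begin{equation}\label{eq:std}
\left|\frac{L_n(c)-nx}{\sqrt n\,\sigma(c)}-\frac{B(w(x))}{\sqrt{w(x)}}\right|\le\frac{C\Lambda(x)}{\sqrt{m(x)}}.
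\end{equation}
The theorem of Darling and Erd\H{o}s \cite{DE}, in its Brownian form, states that as $R\to\infty$,
\[
\PP\Big(\sqrt{2\log R}\sup_{1\le s\le\e^R}\frac{|B(s)|}{\sqrt s}-2\log R-\tfrac12\log\log R\le z\Big)\to\exp\big(-\e^{-z}/\sqrt\pi\big).
\]
The image of $\{m\ge1\}$ under $w$ is an interval whose endpoints are equivalent to $1/n$ and $n^{1/3}$. By scaling, we apply the theorem with $R=\frac43\log n+o(1)$. Passing to the normalization of the corollary replaces $z$ by $z-\log(4/3)+o(1)$. This gives the announced limit for the supremum of $|B(w)|/\sqrt w$.

On $\{m\ge\log n\}$, the right side of \eqref{eq:std} is uniformly $o_\PP((\log\log n)^{-1/2})$. The set $\{1\le m\le\log n\}$ consists of two intervals, on each of which $w$ varies by a factor $O(\log n)$. There the right side of \eqref{eq:std} is $O_\PP(1)$, and the supremum of $|B(w)|/\sqrt w$ is $O_\PP(\sqrt{\log\log\log n})$. With high probability this set thus contributes to neither supremum, and the result follows.
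\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MC}]
Take $c=1+tn^{-1/3}$ and multiply \eqref{eq:goal} by $n^{-2/3}$. By the convergence theorem and the Feller property in \cite{Aldous}, the finite-dimensional laws of $n^{-2/3}L_n(c)$ converge to those of $\mathcal X_1(t)$. Those of $n^{-1/6}X(c)$ converge to those of $B(2t)/t$, as seen above. Moreover $n^{1/3}\rho(c)\to2t$ and $m_n(c)\to8t^3$. Along a subsequence, the two processes at positive rational times and the variable $\zeta$ converge jointly in law. The limit satisfies the stated inequality at rational times, and hence at all times by right-continuity. The last assertion follows from the law of the iterated logarithm for $B$.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{lem:scales}, \ref{lem:BM} and \ref{lem:KMT}}\label{S:app}

\begin{proof}[Proof of Lemma \ref{lem:scales}]
(i) Since $m(u)\le(u/x)^3m(x)$, we have $\Lambda(u)\le\Lambda(x)+3\log(u/x)\le3\Lambda(x)u/x$. For the second bound, write $r(u)=\sqrt{n(1-u)\Lambda(u)/u}+\Lambda(u)/u^2$.

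(ii) By (i) we may assume $u\le x$. Put $D=nx^3(x-u)$, so that $m(u)\le m(x)+D$. If $D\le\e+m(x)$, then $r(u)\le Cr(x)$. Otherwise $m(u)\le2D$ and $\Lambda(u)\le\Lambda(x)+\log(1+D)$. Hence, for any $\delta'>0$,
\[
u^2r(u)\le\delta'D+C_{\delta'}\Lambda(u)\le2\delta'D+C'_{\delta'}\Lambda(x).
\]
As $D/u^2\le64n(x-u)$, it suffices to take $\delta'=\delta/128$.

(iii) Here $u\ge x/2$ and $m(u)\le(3/2)^4m(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BM}]
We begin with (ii). For a cell $I$, consider the Brownian motion $\beta_I(s)=x_I^2\beta(s/x_I^4)$, and let
\[
\zeta_I=\max_{i\in\mathbb Z,\ 0\le i\le m(x_I)}\ \sup_{s\ge0}\big(|\beta_I(s)-\beta_I(i)|-|s-i|\big).
\]
Since $\PP(\sup_s(\beta(s)-s)>z)=\e^{-2z}$, we have $\PP(\zeta_I>z)\le4(1+m(x_I))\e^{-2z}$. For $s\le m(x_I)$, comparing with $i=\lfloor s\rfloor$ gives $|\beta_I(s')-\beta_I(s)|\le|s'-s|+2+2\zeta_I$. We undo the scaling, note that $m(x_I)/x_I^4=nw(x_I)\ge nw(x)$ for $x\in I$, and apply \eqref{eq:cells}.

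For (i), the variable $\sup_{s\le8nw(x_I)}\beta(s)^2/(nw(x_I))$ has an exponential tail, and its law does not depend on $I$ or $n$. By \eqref{eq:cells}, for $x\in I$ and $s\le8nw(x)$,
\[
|\beta(s)|\le C\sqrt{nw(x_I)\Lambda(x)}\le Cx^{-2}\sqrt{(\e+m(x))\Lambda(x)}\le Cr(x).
\]
If $x<n^{-1/3}$, then (ii) at the point $n^{-1/3}$ gives $|\beta(s)|\le8n^{1/3}/x+C\zeta n^{2/3}\le C\zeta/x^2$.
\end{proof}

The last proof relies on the following result; see also \cite[Theorem 1]{Zaitsev}.

\begin{thm}[Sakhanenko \cite{Sakhanenko}]
There is a universal $\kappa>0$ with the following property. Let $\eta_1,\dots,\eta_p$ be independent and centered, and let $\lambda>0$ satisfy $\lambda\,\EE[|\eta_i|^3\e^{\lambda|\eta_i|}]\le\Var\eta_i<\infty$ for all $i$. Then these variables can be coupled with independent centered Gaussian variables $N_i$ of the same variances so that
\[
\EE[\e^{\kappa\lambda\Delta}]\le1+\lambda\Big(\sum_i\Var\eta_i\Big)^{1/2},\qquad\text{where }\Delta=\max_{j\le p}\Big|\sum_{i\le j}(\eta_i-N_i)\Big|.
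\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:KMT}]
Take $\theta=1/(Cv_k)$ in \eqref{eq:H1}. Since $v_k\ge1$, we get $\EE[\cosh(\theta\eta_k)-1]\le C\theta^2v_k$. The inequality $|t|^3\e^{|t|/2}\le C(\cosh t-1)$ then gives $\EE[|\eta_k|^3\e^{\theta|\eta_k|/2}]\le Cv_k^2$. By \eqref{eq:H2}, $\Var\eta_k$ is of order $v_k$. So Sakhanenko's condition holds for $\eta_k$ whenever $\lambda\le\lambda_0/v_k$, with $\lambda_0>0$ universal.

We split the indices into blocks. Those with $k\ge n/2$ form the blocks $J_p=\{k\ge n/2:2^{2^p}\le n-k+1<2^{2^{p+1}}\}$, $p\ge0$. The others form the blocks $\{k:k/n\in I\}$, where $I$ is a cell below $1/2$. We apply Sakhanenko's theorem independently on each block, listing the indices in decreasing order. Let $\Delta_p$ and $\Delta_I$ be the errors, and put $R_k=\sum_{i=k}^{n-1}(\eta_i-N_i)$.

On $J_p$ we can take $\lambda=\lambda_0/4$. If $k\in J_p$, then $\max_{j\ge k}|R_j|\le\Delta_0+\dots+\Delta_p$, and by independence
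\[
\EE\big[\e^{\kappa\lambda(\Delta_0+\dots+\Delta_p)}\big]\le\prod_{q=0}^pC\,2^{2^q}\le(n-k+1)^{C}.
\]
For a cell $I\subset[1/2,1]$, we use this with the least $k$ such that $k/n\in I$. As $n-k+1\le8(\e+m(x_I))$, \eqref{eq:cells} yields $|R_k|\le C\Lambda(k/n)$ for all $k\ge n/2$.

For a cell $I$ below $1/2$ we can take $\lambda=\lambda_0x_I^2$. The total variance of the block is at most $Cn/x_I$, so $\EE[\e^{\kappa\lambda\Delta_I}]\le1+C\sqrt{m(x_I)}$. By \eqref{eq:cells}, $\Delta_I\le C\Lambda(u)/u^2$ for all $u\in I$. If $x=k/n<1/2$, we sum over the cells that meet $[x,1/2)$ and use Lemma \ref{lem:scales}(i):
\[
|R_k|\le C\,\frac{\Lambda(x)}x\Big(1+\sum_I\frac1{x_I}\Big)\le C\,\frac{\Lambda(x)}{x^2}.
\]

It remains to adjust the variances. Let $N_i'=N_i\sqrt{v_i/\Var\eta_i}$. Interpolating with independent Brownian bridges, we obtain a Brownian motion $\beta$ with $\beta(nw(k/n))=\sum_{i=k}^{n-1}N_i'$. In the same way, $\sum_{i=k}^{n-1}(N_i-N_i')=\beta'(s_k)$ for another Brownian motion $\beta'$, where by \eqref{eq:H2}
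\[
s_k=\sum_{i=k}^{n-1}\big(\sqrt{\Var\eta_i}-\sqrt{v_i}\big)^2\le C\sum_{i\ge k}\frac{n^4}{i^5}\le C\Big(\frac nk\Big)^4.
\]
Lemma \ref{lem:BM}(ii) gives $|\beta'(s_k)|\le C\Lambda(k/n)/(k/n)^2$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aldous} D. Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. 25 (1997), 812--854.
\bibitem{BBF} D. Barraez, S. Boucheron and W. Fernandez de la Vega, \emph{On the fluctuations of the giant component}, Combin. Probab. Comput. 9 (2000), 287--304.
\bibitem{BBS} S. Bhamidi, A. Budhiraja and A. Sakanaveeti, \emph{Functional central limit theorems for microscopic and macroscopic functionals of inhomogeneous random graphs}, arXiv preprint (2024).
\bibitem{BR} B. Bollob\'as and O. Riordan, \emph{Asymptotic normality of the size of the giant component via a random walk}, J. Combin. Theory Ser. B 102 (2012), 53--61.
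\bibitem{Clancy} D. Clancy, Jr., \emph{Fluctuations of the giant of Poisson random graphs}, arXiv:2501.01354.
\bibitem{CLL} J. Corujo, S. Lemaire and V. Limic, \emph{A novel approach to the giant component fluctuations}, arXiv:2412.06995.
\bibitem{CHS} M. Cs\"org\H{o}, L. Horv\'ath and J. Steinebach, \emph{Invariance principles for renewal processes}, Ann. Probab. 15 (1987), 1441--1460.
\bibitem{DE} D. A. Darling and P. Erd\H{o}s, \emph{A limit theorem for the maximum of normalized sums of independent random variables}, Duke Math. J. 23 (1956), 143--155.
\bibitem{EFL} N. Enriquez, G. Faraud and S. Lemaire, \emph{The process of fluctuations of the giant component of an Erd\H{o}s--R\'enyi graph}, arXiv:2311.07701.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On the evolution of random graphs}, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960), 17--61.
\bibitem{Kiefer} J. Kiefer, \emph{Deviations between the sample quantile process and the sample df}, in: Nonparametric Techniques in Statistical Inference, Cambridge Univ. Press, 1970, 299--319.
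\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.
\bibitem{Kurtz} T. G. Kurtz, \emph{Strong approximation theorems for density dependent Markov chains}, Stochastic Process. Appl. 6 (1978), 223--240.
\bibitem{Limic} V. Limic, \emph{The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes}, Bernoulli 25 (2019), 2479--2507.
\bibitem{MS} H. Ma and W. Sun, \emph{Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs}, arXiv:2611.11193.
\bibitem{MvZ} D. M. Mason and W. R. van Zwet, \emph{A refinement of the KMT inequality for the uniform empirical process}, Ann. Probab. 15 (1987), 871--884.
\bibitem{MR} F. Merlev\`ede and E. Rio, \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. 20 (2015).
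\bibitem{NP} A. Nachmias and Y. Peres, \emph{Component sizes of the random graph outside the scaling window}, ALEA 3 (2007), 133--142.
\bibitem{PW} B. Pittel and N. C. Wormald, \emph{Counting connected graphs inside-out}, J. Combin. Theory Ser. B 93 (2005), 127--172.
\bibitem{Sakhanenko} A. I. Sakhanenko, \emph{Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed} (in Russian), Trudy Inst. Mat. 3, Nauka, Novosibirsk, 1984, 4--49.
\bibitem{Stepanov} V. E. Stepanov, \emph{On the probability of connectedness of a random graph $\mathcal G_m(t)$}, Theory Probab. Appl. 15 (1970), 55--67.
\bibitem{Zaitsev} A. Yu. Zaitsev, \emph{Estimates for the strong approximation in multidimensional central limit theorem}, Proc. ICM 2002, Vol. III; arXiv:math/0304373.
\end{thebibliography}

\end{document}
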